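\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{pbm}{\bf Problem}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\om{\omega}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp regularity of images of Monge-Amp\`ere measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the loss of regularity of a Monge-Amp\`ere measure under a dominant meromorphic map $f$ of compact K\"ahler manifolds. Measures with $\cE^p$ potential are sent to measures with $\cE^q$ potential when $1/q>1/p+\delta(f)$, where $\delta(f)$ is read off from the dimensions of the fibers. This is optimal for holomorphic maps and for projective targets. We also find the exact logarithmic order of continuity which forces the image to have a continuous potential, and show that mere continuity does not suffice, even for submersions.
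\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\om_X)$ and $(Y,\om_Y)$ be connected compact K\"ahler manifolds of volume $1$ and of dimensions $n\ge m\ge1$. We write $dd^c=\frac i\pi\partial\bar\partial$, and $\MA(\varphi)$ for the non-pluripolar product $(\om_X+dd^c\varphi)^n$. Guedj and Zeriahi \cite{GZ07} proved that a probability measure $\mu$ vanishing on pluripolar sets equals $\MA(\varphi)$ for some $\om_X$-psh function $\varphi$, called its potential. For $0<p<\infty$, the class $\cE^p(X,\om_X)$ consists of those potentials for which $\varphi\in L^p(\MA(\varphi))$. We denote the corresponding set of measures by $\cM^p(X)$. Thus $\cM^1(X)$ is the set of measures of finite energy.

Let $f\colon X\dashrightarrow Y$ be a dominant meromorphic map. Since $\mu$ does not charge the indeterminacy set $I_f$, its image $f_*\mu$ is well defined, and it vanishes on pluripolar sets too. Di Nezza and Favre raised the following question \cite[Problem 1]{DF}.

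\begin{pbm}\label{pbm}
If the potential of $\mu$ is H\"older, continuous, bounded or in $\cE^p$, does the potential of $f_*\mu$ have the same property?
\end{pbm}

They gave a positive answer for H\"older potentials, for all four classes when $m=1$, and for $\cE^p$ when $f$ is a submersion. On the other hand, Di Nezza \cite[Proposition B]{DiN16} had shown that the blow-up of a point of $\P^2$ does not preserve finite energy.

We show that the answer is governed by two numbers. Let $G\subset X\times Y$ be the graph of $f$, with projections $\pi_1,\pi_2$. For $r\ge1$ put
$$G_r=\{z\in G:\ \dim_z\pi_2^{-1}(\pi_2(z))\ge n-m+r\}.$$
This is a proper analytic subset of $G$. If it is not empty, let $k_r$ be the codimension of $\pi_1(G_r)$ in $X$, so that $1\le k_r\le m-r$. We set
$$\delta(f)=\max_r\Big(\frac1{k_r}-\frac1{k_r+r}\Big),\qquad \kappa(f)=\max_r\frac r{k_r}.$$
If $G_1$ is empty we call $f$ \emph{equidimensional} and set $\delta(f)=\kappa(f)=0$. A holomorphic map is equidimensional if and only if it is flat, and for holomorphic maps
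$$\delta(f)=\max_Z\Big(\frac1{\codim Z}-\frac1{\codim f(Z)}\Big),$$
where $Z$ runs over the irreducible subvarieties of $X$ with $f(Z)\ne Y$.

Our main result has the form of a Sobolev embedding.

\begin{theorem}\label{thm:energy}
Let $f\colon X\dashrightarrow Y$ be a dominant meromorphic map, and let $0<p,q<\infty$.
\begin{itemize}
\item[(i)] If $f$ is equidimensional, then $f_*\cM^p(X)\subset\cM^q(Y)$ if and only if $q\le p$.
\item[(ii)] If $f$ is not equidimensional, then $f_*\cM^p(X)\subset\cM^q(Y)$ as soon as
\begin{equation}\label{eq:sob}
\frac1q>\frac1p+\delta(f),
\end{equation}
and the inclusion fails for $q\ge p$. If $f$ is holomorphic or $Y$ is projective, the inclusion holds only when \eqref{eq:sob} does.
\end{itemize}
\end{theorem}

So Problem \ref{pbm} has a positive answer for $\cE^p$ exactly when $f$ is equidimensional. The blow-up of a submanifold of codimension $d$ has $\delta=1-1/d$. In Di Nezza's example, $\cM^1$ is therefore sent into $\cM^q$ precisely for $q<2/3$. The Atiyah flop of a threefold has $\delta=1/6$.

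Next we ask how far the H\"older assumption of \cite{DF} can be weakened. For $b>0$, call $\varphi$ \emph{$\log^b$-continuous} if $|\varphi(x)-\varphi(x')|\le C|\log\dist(x,x')|^{-b}$ for nearby points $x,x'$. Say that a measure $\nu$ on $Y$ \emph{has a bounded subsolution} if $\nu\le(\om+dd^c\psi)^m$ for some K\"ahler form $\om$, of any volume, and some bounded $\om$-psh function $\psi$.

\begin{theorem}\label{thm:log}
Let $f\colon X\dashrightarrow Y$ be a dominant meromorphic map.
\begin{itemize}
\item[(i)] If $\mu$ has a $\log^b$-continuous potential with $b>\kappa(f)$, then $f_*\mu$ has a continuous potential.
\item[(ii)] If $b=\kappa(f)>0$, there is a measure $\mu$ with $\log^b$-continuous potential such that $f_*\mu$ has no bounded subsolution.
\end{itemize}
\end{theorem}

Without a modulus of continuity, even flatness is not enough.

\begin{theorem}\label{thm:bounded}
If $m=1$ or if $\pi_2\colon G\to Y$ is finite, then $f_*\mu$ has a bounded subsolution whenever $\mu$ has a bounded potential. In every other case there is a measure $\mu$ with continuous potential such that $f_*\mu$ has no bounded subsolution.
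\end{theorem}

Since $\delta(f)\le1-1/m$ and $\kappa(f)\le m-1$, with equality for the blow-up of a point, we obtain bounds which do not depend on the map.

\begin{corollary}
For every dominant meromorphic map $f$, the measure $f_*\mu$ has finite energy if $\mu\in\cM^p(X)$ with $p>m$. It has a continuous potential if the potential of $\mu$ is $\log^b$-continuous with $b>m-1$. When $m\ge2$, neither inequality can be relaxed.
\end{corollary}

The positive statements come from a comparison of capacities. For $t\ge1$ and a Borel set $E\subset X$, put
$$F^X_t(E)=\sup\Big\{\int_E\MA(v):\ v\in\PSH(X,\om_X),\ -t\le v\le0\Big\}\in[0,1].$$
Then $F_1^X$ is the Monge-Amp\`ere capacity $\Capa_X$. Preimages under $f$ are taken in $X\setminus I_f$.

\begin{theorem}\label{thm:cap}
Fix $0<\gamma<1/(1+\kappa(f))$ and $0<a<1/\delta(f)$. There is $C>0$ such that for all Borel sets $E\subset Y$ and all $1\le s\le t$,
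\begin{align}
F^X_t(f^{-1}E)&\le C\,F^Y_t(E)^\gamma,\label{eq:cap1}\\
F^X_s(f^{-1}E)&\le C\,F^Y_t(E)+C\,(s/t)^a.\label{eq:cap2}
\end{align}
If $f$ is equidimensional, \eqref{eq:cap1} also holds with $\gamma=1$.
\end{theorem}

Capacities of different big classes were compared by Di Nezza \cite[Theorem D]{DiN15}, and in greater generality by Lu \cite{Lu} and Do--Vu \cite{DV}. For a modification, Di Nezza's result is \eqref{eq:cap1} with $t=1$ and $\gamma=1/n$. The exponents in these works do not see the fibers of the map. What Theorem \ref{thm:energy} requires is \eqref{eq:cap2}, in which the two depths $s$ and $t$ are different.

To prove Theorem \ref{thm:cap} we follow the capacity of the form $\pi_1^*\om_X/\ell+\pi_2^*\om_Y/t$ as $\ell$ goes to infinity. On a set lying within $e^{-\ell}$ of a subvariety $Z\subset G$, its rate of decay is bounded by the dimension of the fibers of $Z\to Y$. Hironaka's flattening theorem provides finitely many subvarieties which control all scales.

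Two points are not settled here. We do not know whether \eqref{eq:sob} is necessary when $f$ is not holomorphic and $Y$ is not projective. Also, for finite maps Theorem \ref{thm:bounded} produces a bounded subsolution, not a bounded potential; the latter question contains \cite[Problem 2]{DF}.

\section{Capacities near an analytic set}

The letters $C$ and $c$ denote large and small positive constants. They never depend on the sets whose capacity is estimated, nor on the scales $s,t,\ell,\ell',L$.

Let $M$ be a compact K\"ahler manifold of dimension $n$. For a smooth closed semipositive $(1,1)$-form $\Omega$ with $\int_M\Omega^n>0$, set
$$\Capa_\Omega(E)=\sup\Big\{\int_E(\Omega+dd^cv)^n:\ v\in\PSH(M,\Omega),\ -1\le v\le0\Big\}.$$
This set function is subadditive and inner regular, it vanishes on pluripolar sets, and it is invariant under modifications. It increases with $\Omega$, and $\Capa_{\lambda\Omega}\le\lambda^n\Capa_\Omega$ for $\lambda\ge1$. Note that $F_t^X=t^n\Capa_{\om_X/t}$.

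We rescale distances so that all diameters are at most $1/e$, and use the maximum distance on products. For an analytic subset $Z$ of a compact K\"ahler manifold $(W,\om_W)$, put $\lambda_Z=-\log\dist(\cdot,Z)\ge1$, with the convention $\lambda_\emptyset=0$. If $\emptyset\ne Z\ne W$, there is an $\om_W$-psh function $\psi_Z$ such that
$$-C\lambda_Z\le\psi_Z\le-c\lambda_Z .$$
This follows from \cite[Lemma 2.1]{DP04} and the \L ojasiewicz inequality \cite{Loj}.

The next estimate is the basis of the paper.

\begin{proposition}\label{pro:rank}
Let $\pi\colon M\to W$ and $g\colon W\to V$ be holomorphic maps of compact K\"ahler manifolds. Put $A=\pi^*\om_W$ and $B=\pi^*g^*\om_V$, and assume $\int_MA^n>0$. Let $Z\subset W$ be an analytic set such that all fibers of $g|_Z$ have dimension at most $d$, and fix $c_0>0$. Then
$$\Capa_{A/\ell+\Theta}(E)\le C\,(\ell'/\ell)^d\,\Capa_{A/\ell'+\Theta}(E)$$
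for all $1\le\ell\le\ell'$, all smooth closed forms $\Theta\ge B/\ell$, and all Borel sets $E\subset\{\lambda_Z\circ\pi\ge c_0\ell'\}$. The constant $C$ does not depend on $\Theta$.
\end{proposition}

Taking $M=W=X$, $V$ a point and $\Theta=0$, we get the following special case. If $Z\subset X$ has codimension at least $k$ and $E\subset\{\lambda_Z\ge c_0\ell'\}$, then
\begin{equation}\label{eq:tube}
F^X_\ell(E)\le C(\ell/\ell')^kF^X_{\ell'}(E)\le C(\ell/\ell')^k\qquad(1\le\ell\le\ell').
\end{equation}

We shall test capacities against extremal functions. For $E\subset M$ compact, let $h$ be the upper semicontinuous regularization of
$$\sup\{v\in\PSH(M,\Omega):\ v\le0,\ v\le-1\text{ on }E\}.$$
Then $-1\le h\le0$, and $h=-1$ on $E$ outside a pluripolar set. By balayage, $\Omega_h^n:=(\Omega+dd^ch)^n$ vanishes on $\{h<0\}\setminus E$; see \cite{GZ05} and \cite[\S1]{BBGZ}. Hence $\int(-h)\Omega_h^n\le\Capa_\Omega(E)$. We attach to $(E,\Omega)$ the weight and the current
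$$w=\max(-2h-1,0),\qquad T=2\Omega+dd^ch .$$
They satisfy $0\le w\le-h$, $T\ge\Omega$ and $T\ge dd^ch$. Integration by parts shows that $\int(-h)\Omega_h^j\wedge\Omega^{n-j}$ increases with $j$, so
\begin{equation}\label{eq:ext}
\int_Mw^2\,T^n\le2^n\Capa_\Omega(E).
\end{equation}

The first lemma is a form of the Chern--Levine--Nirenberg inequality, in the manner of B\l ocki \cite{Blo}.

\begin{lemma}\label{lem:ipp}
Let $h$ be quasi-psh on $M$ with $-1\le h\le0$, and put $w=\max(-2h-1,0)$. Let $T\ge dd^ch$ be a closed positive current with bounded local potentials.
\begin{itemize}
\item[(i)] Let $v$ be a difference of bounded quasi-psh functions, and $S$ a product of $n-1$ closed positive $(1,1)$-currents with bounded local potentials. Both need only be defined near the support of $w$. For $j\ge3$,
$$\int w^j\,dd^cv\wedge S\le2j\osc(v)\int w^{j-1}\,T\wedge S.$$
\item[(ii)] If $h=-1$ on $E$ outside a pluripolar set, then $\Capa_\Omega(E)\le C_n\int w^{n+2}(\Omega+T)^n$ for every $\Omega$, where $C_n$ depends only on $n$.
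\end{itemize}
\end{lemma}

\begin{proof}
Normalize $v$ by $\sup v=0$. The function $w^j$ is a convex decreasing $C^2$ function of $h$, so $dd^c(w^j)\wedge S\ge-2jw^{j-1}T\wedge S$. Multiplying by $v\le0$ and integrating by parts gives (i).

For (ii), take $v\in\PSH(M,\Omega)$ with $-1\le v\le0$. By (i),
$$\int w^j(\Omega+dd^cv)\wedge S\le2j\int w^{j-1}(\Omega+T)\wedge S.$$
Apply this $n$ times, starting from $\int w^{2n+2}(\Omega+dd^cv)^n\ge\int_E(\Omega+dd^cv)^n$.
\end{proof}

The second lemma is a relative version of the classical construction of $q$-convex functions near an analytic set \cite{Bar,Dem90}.

\begin{lemma}\label{lem:qconv}
In the setting of Proposition \ref{pro:rank}, there are a neighborhood $U$ of $Z$ and a form $\sigma=Cg^*\om_V+dd^c\rho$, with $\rho\in C^\infty(W)$, such that $\sigma\wedge\om_W^{j-1}-\om_W^j$ is strongly positive on $U$ for all $j>d$.
\end{lemma}

\begin{proof}
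Call a real $(1,1)$-form \emph{good} at a point if its trace with respect to $\om_W$ is positive on every $(d+1)$-dimensional subspace of the tangent space. This is an open condition, and it is preserved by adding a semipositive form. We construct, by induction on $\dim Z$, a form $\sigma$ of the required type which is good at every point of $Z$. There is nothing to do if $Z$ is empty.

Choose a nowhere dense analytic subset $Z_1\subset Z$ outside of which $Z$ is smooth and $g|_Z$ has locally constant rank. By induction, some $\sigma_1$ is good on an open neighborhood $U_1$ of $Z_1$. Put $\Phi=\sum_i\chi_i\sum_j|h_{ij}|^2$, where $(\chi_i)$ is a partition of unity and the $h_{ij}$ are local generators of the ideal of $Z$. At points of $Z$ we have $dd^c\Phi=\frac i\pi\sum\chi_i\,dh_{ij}\wedge d\bar h_{ij}$. So $\sigma_2=g^*\om_V+dd^c\Phi$ is semipositive at every point of $Z$. At a point of $Z\setminus Z_1$, its kernel is the tangent space of the fiber of $g|_Z$, which has dimension at most $d$. Thus $\sigma_2$ is good on the compact set $Z\setminus U_1$, and $\sigma=\sigma_1+C\sigma_2$ is good on $Z$ for large $C$.

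After multiplying $\sigma$ by a constant, the mean of any $d+1$ of its eigenvalues is at least $1$ near $Z$. The same then holds for any $j>d$ eigenvalues. Writing $\sigma\wedge\om_W^{j-1}$ in an orthonormal frame which diagonalizes $\sigma$, we get the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:rank}]
We may assume that $E$ is compact. We may also assume that $\ell'$ is large, since otherwise the two forms are comparable. Suppose first that $\pi(M)\not\subset Z$. Choose $c_1\in(0,1]$, depending only on $Z$ and $c_0$, such that $\psi_Z\circ\pi\le-c_1\ell'$ on $E$. Let $h,w,T$ be attached to $E$ and to $\Omega=(A/\ell'+\Theta)/c_1$. Then $h\ge\psi_Z\circ\pi/(c_1\ell')$, hence
$$\{w>0\}\subset\{\psi_Z\circ\pi<-c_1\ell'/2\}\subset\pi^{-1}(U).$$
If $\pi(M)\subset Z$ we take $c_1=1$, and the inclusion $\{w>0\}\subset\pi^{-1}(U)$ is automatic.

Put $a_j=\int w^{j+2}A^j\wedge T^{n-j}$. Since $A\le\ell'T$, we have $a_j\le\ell'a_{j-1}$ for $1\le j\le n$. For $j>d$ we can do better. Lemmas \ref{lem:qconv} and \ref{lem:ipp}(i), together with $B\le\ell T$, give
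$$a_j\le\int w^{j+2}\big(CB+dd^c(\rho\circ\pi)\big)\wedge A^{j-1}\wedge T^{n-j}\le C\ell\,a_{j-1}.$$
Therefore $\ell^{-j}a_j\le C(\ell'/\ell)^da_0$ for all $j$. Since $\Theta\le T$, Lemma \ref{lem:ipp}(ii) yields
$$\Capa_{A/\ell+\Theta}(E)\le C\int w^{n+2}(A/\ell+2T)^n\le C\sum_j\ell^{-j}a_j\le C(\ell'/\ell)^da_0.$$
By \eqref{eq:ext}, $a_0\le2^nc_1^{-n}\Capa_{A/\ell'+\Theta}(E)$.
\end{proof}

\section{Capacities of preimages: proof of Theorem \ref{thm:cap}}\label{sec:cap}

We identify $X\setminus I_f$ with an open subset of $G$. Let $M$ be a K\"ahler modification of $X$ on which $f$ becomes holomorphic, and let $\alpha,\beta$ be the pull-backs of $\om_X,\om_Y$ to $M$. For $E\subset X\setminus I_f$, the number
$$P_{\ell,t}(E)=\Capa_{\alpha/\ell+\beta/t}(E)$$
does not depend on the choice of $M$. The functions $\lambda_Z$ with $Z\subset G$ are computed in $X\times Y$. If $Z$ is irreducible, $d(Z)$ denotes the dimension of the general fiber of $Z\to\pi_2(Z)$.

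\begin{proposition}\label{pro:flat}
Every irreducible analytic set $Z\subset G$ has an analytic subset $Z'\subsetneq Z$ with the following property. If $1\le t\le\ell\le\ell'$ and $E\subset\{\lambda_Z\ge\ell',\ \lambda_{Z'}\le2\ell\}$, then
$$P_{\ell,t}(E)\le C(\ell'/\ell)^{d(Z)}P_{\ell',t}(E).$$
\end{proposition}

\begin{proof}
By Hironaka's flattening theorem \cite{Hir}, the strict transform of $Z$ becomes flat after finitely many blow-ups of $\pi_2(Z)$ with nowhere dense centers. Blow up $Y$ along the same centers, and resolve the singularities of the result. We obtain a composition of blow-ups $\varpi\colon\tilde Y\to Y$, with $\tilde Y$ smooth, which is an isomorphism outside an analytic set $S\subsetneq\pi_2(Z)$. Let $\tilde Z$ be the closure of $Z\setminus(X\times S)$ in $X\times\tilde Y$. It lies in a base change of the flat family, so all its fibers over $\tilde Y$ have dimension at most $d(Z)$. We set $Z'=Z\cap(X\times S)$.

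There is an effective divisor $D$, supported in $\varpi^{-1}(S)$, such that $-D$ is relatively ample. For a suitable metric and small $\varepsilon>0$, the function $\chi=\varepsilon\log|s_D|\le0$ satisfies $\varpi^*\om_Y+dd^c\chi\ge\tilde\om$, where $\tilde\om$ is a K\"ahler form on $\tilde Y$. Choose $M$ so that it maps to $X\times\tilde Y$, and let $\tilde\beta$ be the pull-back of $\tilde\om$. The \L ojasiewicz inequalities give
$$\min(\lambda_Z,\lambda_S)\le C(1+\lambda_{Z'}),\qquad\lambda_Z\le C(\lambda_{\tilde Z}+\lambda_S),\qquad\chi\ge-C(1+\lambda_S).$$
The first is the regular separation of $Z$ and $X\times S$. The second holds because the preimage of $Z$ in $X\times\tilde Y$ lies in the union of $\tilde Z$ and $X\times\varpi^{-1}(S)$.

We may assume that $\ell'/\ell$ is large, as the claim is trivial otherwise. On $E$ we then get successively $\lambda_S\le C\ell$, $\lambda_{\tilde Z}\ge c\ell'$, and $2\chi/\ell\ge-C_1$. Apply Proposition \ref{pro:rank} to $\tilde Z\subset X\times\tilde Y\to\tilde Y$, with $A=\alpha+\tilde\beta$, $B=\tilde\beta$ and $\Theta=\beta/t+\tilde\beta/\ell$. This gives
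$$P_{\ell,t}(E)\le C(\ell'/\ell)^{d(Z)}\Capa_{\Omega'}(E),\qquad\Omega'=\alpha/\ell'+\beta/t+2\tilde\beta/\ell.$$

It remains to remove $\tilde\beta$. As $t\le\ell$, the form $\Omega=\alpha/\ell'+3\beta/t$ satisfies $\Omega+dd^c(2\chi/\ell)\ge\Omega'$. If $v$ is $\Omega'$-psh and $-1\le v\le0$, then $v'=\max(v+2\chi/\ell,-C_1-2)$ is $\Omega$-psh. On the open neighborhood $\{2\chi/\ell>-C_1-1\}$ of $E$ we have $\Omega+dd^cv'\ge\Omega'+dd^cv$. Hence
$$\Capa_{\Omega'}(E)\le(C_1+2)^n\Capa_\Omega(E)\le CP_{\ell',t}(E).\qedhere$$
\end{proof}

For large $\ell$ we recover the capacity of $Y$.

\begin{lemma}\label{lem:limit}
If $K\subset X\setminus I_f$ is compact and $t\ge1$, then
$$\limsup_{\ell\to\infty}\ \ell^{n-m}P_{\ell,t}(K)\le C\,t^{-m}F^Y_t(f(K)).$$
\end{lemma}

\begin{proof}
Let $h,w,T$ be attached to $(f(K),\om_Y/t)$ on $Y$, and pull them back to $M$. By Lemma \ref{lem:ipp}(ii), $P_{\ell,t}(K)\le C\int_Mw^2(\alpha/\ell+2T)^n$. Since $T^{m+1}=0$, the upper limit is at most $C\int_Mw^2T^m\wedge\alpha^{n-m}$. The integral of $\alpha^{n-m}$ over a general fiber of $M\to Y$ is constant, so this equals a constant times $\int_Yw^2T^m$. We conclude by \eqref{eq:ext}.
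\end{proof}

We now cut $X$ into pieces to which Proposition \ref{pro:flat} applies. Fix a choice of $Z'$ for each $Z$. A \emph{chain} is a sequence $G=Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_N$, with $N\ge0$, in which $Z_{i+1}$ is an irreducible component of $Z_i'$. There are finitely many chains.

Fix $t\ge1$. Given a chain and numbers $L_1\ge\dots\ge L_N\ge L_{N+1}=t$ in $\{t,2t,4t,\dots\}$, we define the \emph{box}
$$Q=\{x\in X\setminus I_f:\ \lambda_{Z_i}(x)\ge L_i\text{ for }1\le i\le N,\ \ \lambda_{Z_i'}(x)\le2L_{i+1}\text{ for }0\le i\le N\}.$$
The boxes cover the complement of $I_f\cup\pi_1(G')$. Indeed, given $x$, let $Z_{i+1}$ be a component of $Z_i'$ nearest to $x$ as long as $\lambda_{Z_i'}(x)\ge t$, and stop when this fails. Then choose $L_i$ so that $L_i\le\lambda_{Z_i}(x)<2L_i$.

To a box we attach the numbers
$$k(i)=\codim\pi_1(Z_i),\qquad r(i)=\max\big(0,\,d(Z_i)-n+m\big),\qquad\tau_i=\log(L_i/L_{i+1}),$$
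$$I=\sum_{i=1}^Nk(i)\tau_i,\qquad J=\sum_{i=1}^Nr(i)\tau_i.$$
We have $0=k(0)<k(1)\le\dots\le k(N)$. In particular $I\ge\sum\tau_i$, so
\begin{equation}\label{eq:sum}
\sum_Qe^{-\eta I}\le C_\eta\qquad\text{for every }\eta>0.
\end{equation}
If $r(i)=r\ge1$, then $Z_i\subset G_r$ and so $k(i)\ge k_r$. It follows that
\begin{equation}\label{eq:kr}
\frac{r(i)}{k(i)}\le\kappa(f),\qquad\frac{r(i)}{k(i)(k(i)+r(i))}\le\delta(f)\qquad(1\le i\le N).
\end{equation}

\begin{lemma}\label{lem:box}
For every box $Q$, every Borel set $E\subset Y$ and $1\le s\le t$,
$$F^X_s(Q\cap f^{-1}E)\le C\,(s/t)^{k(N)}\min\big(e^{-I},\ e^JF^Y_t(E)\big).$$
\end{lemma}

\begin{proof}
Let $K\subset Q\cap f^{-1}E$ be compact. For $1\le i\le N$ we have $\lambda_{\pi_1(Z_i)}\ge L_i$ on $K$. So \eqref{eq:tube} gives
$$F^X_s(K)\le C(s/t)^{k(N)}F^X_t(K),\qquad F^X_{L_{i+1}}(K)\le Ce^{-k(i)\tau_i}F^X_{L_i}(K).$$
The second inequality implies $F^X_t(K)\le Ce^{-I}$.

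Now put $p(\ell)=\ell^{n-m}P_{\ell,t}(K)$. Proposition \ref{pro:flat} for $Z_i$ gives $p(L_{i+1})\le Ce^{r(i)\tau_i}p(L_i)$ when $1\le i\le N$. For $Z_0=G$ it gives $p(L_1)\le Cp(\ell')$ for all $\ell'\ge L_1$, because $\lambda_G=+\infty$ on $K$ and $d(G)=n-m$. By Lemma \ref{lem:limit},
$$F^X_t(K)\le t^nP_{t,t}(K)=t^mp(t)\le Ce^JF^Y_t(E).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Write $F=F^Y_t(E)\le1$ and $\varepsilon=s/t$. The chain of length $N=0$ has a single box, which contributes at most $CF$.

Fix a chain with $N\ge1$, and put $\theta=\max_{1\le i\le N}r(i)/k(i)$. Then $J\le\theta I$. For $0<\gamma'<1/(1+\theta)$ we have
$$\min(e^{-I},e^JF)\le e^{-(1-\gamma'-\gamma'\theta)I}F^{\gamma'}.$$
By \eqref{eq:sum} and Lemma \ref{lem:box}, the boxes of this chain contribute at most $C\varepsilon^{k(N)}F^{\gamma'}$ to $F^X_s(f^{-1}E)$. Since $\theta\le\kappa(f)$, we may take $\gamma'=\gamma$, which proves \eqref{eq:cap1}.

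For \eqref{eq:cap2}, use Young's inequality
$$\varepsilon^{k(N)}F^{\gamma'}\le F+\varepsilon^{k(N)/(1-\gamma')}$$
and let $\gamma'$ approach $1/(1+\theta)$. If $\theta=0$, the last exponent tends to infinity. If $\theta=r(i)/k(i)>0$, it tends to
$$k(N)\Big(1+\frac1\theta\Big)\ge\frac{k(i)(k(i)+r(i))}{r(i)}\ge\frac1{\delta(f)},$$
by \eqref{eq:kr}. In both cases it exceeds $a$ for a suitable $\gamma'$.

Finally, let $f$ be equidimensional and $K\subset f^{-1}E$ compact. Proposition \ref{pro:rank} applies directly to $G\subset X\times Y\to Y$, with $\ell=t$ and $\Theta=\beta/t$. It gives $P_{t,t}(K)\le C(\ell'/t)^{n-m}P_{\ell',t}(K)$ for all $\ell'\ge t$. Lemma \ref{lem:limit} then yields $F^X_t(K)\le CF^Y_t(E)$.
\end{proof}

\section{Measures of finite energy: proof of the inclusions in Theorem \ref{thm:energy}}

We use three facts from \cite{GZ07}, which hold on $X$ and on $Y$. First, a probability measure $\mu$ lies in $\cM^p$ if and only if $\cE^p\subset L^p(\mu)$ \cite[Theorem C]{GZ07}. Next, let $u\le0$ have full Monge-Amp\`ere mass. Since $\MA(u)=\MA(\max(u,-t))$ on $\{u>-t\}$, we have
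\begin{equation}\label{eq:trunc}
\MA(u)(E)\le\MA(u)(u\le-t)+F_t(E).
\end{equation}
Lastly, if $-t\le v\le0$ then $\{u<-2t\}\subset\{u<v-t\}\subset\{u<-t\}$, and the comparison principle gives
\begin{equation}\label{eq:comp}
F_t(u<-2t)\le\MA(u)(u<-t).
\end{equation}

Let $\mu=\MA(\varphi)$ with $\varphi\in\cE^p(X,\om_X)$, and let $u\in\cE^q(Y,\om_Y)$. We may assume that both functions are negative. We must show that $u\in L^q(f_*\mu)$.

Suppose that \eqref{eq:sob} holds, so that $q<p$. Choose $a<1/\delta(f)$ with $1/a<1/q-1/p$. For $t\ge1$, apply \eqref{eq:trunc}, \eqref{eq:cap2} and \eqref{eq:comp} with $s=t^{q/p}$. We obtain
$$f_*\mu(u<-2t)\le\mu(\varphi\le-t^{q/p})+C\MA(u)(u<-t)+Ct^{-a(1-q/p)}.$$
Each term on the right is integrable on $[1,\infty)$ against $t^{q-1}dt$. For the first this is because $\varphi\in L^p(\mu)$, for the second because $u\in\cE^q$, and for the third because $a(1-q/p)>q$. Hence $f_*\mu\in\cM^q(Y)$.

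If $f$ is equidimensional and $q\le p$, take $s=t$ and use \eqref{eq:cap1} with $\gamma=1$. The third term disappears, and the same conclusion follows.\qed

\section{Logarithmic moduli of continuity: proof of Theorem \ref{thm:log}(i)}

In this section $\mu$ has a $\log^b$-continuous potential, and boxes are taken with $t=1$.

\begin{proposition}\label{pro:gain}
For every Borel set $E\subset X$ we have $\mu(E)\le C\Capa_X(E)^{1+b/n}$. If $E$ lies in a box $Q$, then also $\mu(E)\le Ce^{-bI}\Capa_X(E)$.
\end{proposition}

An estimate of the first kind is due to Ko\l odziej and Nguyen \cite{KN}. Our proof follows the induction by regularization of \cite{DNS,KN}, but regularizes at a different scale at each step.

We write $B_R$ for the ball of radius $R$ in a coordinate chart. By subadditivity and inner regularity we may assume that $E$ is a compact non-pluripolar subset of $B_1$, in one of finitely many charts containing $\overline{B_3}$. Let $h,w,T$ be attached to $E$ and to $\Omega=C_0\om_X$. Here $C_0$ is a large fixed constant, such that some smooth $\Omega$-psh function with values in $[-1,0]$ equals $-1$ on $B_1$ and $0$ outside $B_2$. The open set $O=\{w>0\}$ then lies in $B_2$.

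\begin{lemma}\label{lem:gain}
Let $\Lambda_0\ge\dots\ge\Lambda_{n-1}\ge1$. Assume that for each $j$, all coordinate projections of $O$ to $\C^{n-j}$ have Lebesgue measure at most $Ce^{-c\Lambda_j}$. Then
$$\mu(E)\le C(\Lambda_0\cdots\Lambda_{n-1})^{-b}\Capa_X(E).$$
\end{lemma}

\begin{proof}
Fix $j<n$ and put $l=n-j$. We first check that
\begin{equation}\label{eq:small}
\int w^{l+2}\,T^j\wedge(dd^c|z|^2)^l\le Ce^{-c\Lambda_j}\Capa_X(E).
\end{equation}
The form $(dd^c|z|^2)^l$ is a multiple of $\sum\mathrm{pr}^*dV$, where $\mathrm{pr}$ runs over the coordinate projections to $\C^l$. By \cite{CP}, there is a continuous psh function $v$ on the ball of radius $3$ in $\C^l$ such that
$$(dd^cv)^l=\mathbf 1_{\mathrm{pr}(O)}\,dV,\qquad\|v\|_\infty\le C\Vol(\mathrm{pr}(O))^{1/(2l)}.$$
On $O$ we have $\mathrm{pr}^*dV=(dd^c(v\circ\mathrm{pr}))^l$. Applying Lemma \ref{lem:ipp}(i) $l$ times, and then \eqref{eq:ext}, gives \eqref{eq:small}.

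For $0\le j\le n$, let $\mathcal U_j$ be the convex set of psh functions $u$ on $B_{3-j/(2n)}$ satisfying
$$|u(z)-u(z')|\le C_1\big(\log(2+|z-z'|^{-1})\big)^{-b}.$$
The constant $C_1$ is chosen so that $\mu=(dd^cu)^n$ on $B_3$ for some $u\in\mathcal U_0$. Put
$$m_j=\sup_{u\in\mathcal U_j}\int w^{n-j+2}\,T^j\wedge(dd^cu)^{n-j}.$$
Then $\mu(E)\le m_0$, and $m_n\le C\Capa_X(E)$ by \eqref{eq:ext}.

Let $j<n$ and $u\in\mathcal U_j$. Let $u'$ be the convolution of $u$ with a standard kernel of radius $e^{-\eta\Lambda_j}/(2n)$, where $\eta>0$ is small and fixed. Then $u'\in\mathcal U_{j+1}$, and
$$|u-u'|\le C\Lambda_j^{-b},\qquad dd^cu'\le Ce^{2\eta\Lambda_j}dd^c|z|^2.$$
Write $(dd^cu)^l=(dd^cu')^l+dd^c(u-u')\wedge S$, where
$$S=\sum_{i=0}^{l-1}(dd^cu)^i\wedge(dd^cu')^{l-1-i}\le(dd^c(u+u'))^{l-1}.$$
We estimate the first term by \eqref{eq:small}, and the second by Lemma \ref{lem:ipp}(i). Since $(u+u')/2\in\mathcal U_{j+1}$, for $\eta$ small enough we get
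$$m_j\le Ce^{-c\Lambda_j}\Capa_X(E)+C\Lambda_j^{-b}m_{j+1}.$$
As the $\Lambda_j$ decrease, $e^{-c\Lambda_j}\le C(\Lambda_j\cdots\Lambda_{n-1})^{-b}$. The lemma follows by descending induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gain}]
If $v$ is $\Omega$-psh and $-1\le v\le0$, then $O\subset\{h<(v-1)/4\}\subset\{h<-1/4\}$. The comparison principle gives
$$\Capa_\Omega(O)\le4^{n+1}\int(-h)\Omega_h^n\le C\Capa_X(E).$$
By the volume-capacity inequality $\Vol(O)\le C\exp(-c\Capa_\Omega(O)^{-1/n})$ of \cite{Kol,GZ05}, Lemma \ref{lem:gain} applies with $\Lambda_0=\Capa_X(E)^{-1/n}$ and $\Lambda_j=1$ for $j\ge1$. This proves the first estimate.

Suppose now that $E\subset Q$. Put $\Lambda_j=L_i$ for $k(i-1)\le j<k(i)$, and $\Lambda_j=1$ for $j\ge k(N)$. Then $\prod_j\Lambda_j=e^I$. Since $C_0$ is large, we have $h\ge\psi_{\pi_1(Z_i)}/(cL_i)$. So $O$ lies within distance $\rho=e^{-c'L_i}$ of $\pi_1(Z_i)$, for some fixed $c'>0$. By Lelong's lower bound for volumes, this analytic set is covered by $C\rho^{-2(n-k(i))}$ balls of radius $\rho$. For $j<k(i)$, the projections of $O$ to $\C^{n-j}$ therefore have measure at most $C\rho^2$. Lemma \ref{lem:gain} gives the second estimate.
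\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}(i)]
Let $E\subset Y$ be a Borel set and put $E_Q=Q\cap f^{-1}E$. By Lemma \ref{lem:box} and \eqref{eq:kr}, $\Capa_X(E_Q)\le Ce^{\kappa(f)I}\Capa_Y(E)$. Take the geometric mean of the two estimates of Proposition \ref{pro:gain}, with weights $\theta$ and $1-\theta$. This gives
$$\mu(E_Q)\le Ce^{-\eta I}\Capa_Y(E)^{1+\theta b/n},\qquad\eta=b(1-\theta)-\kappa(f)(1+\theta b/n).$$
Since $b>\kappa(f)$, we have $\eta>0$ for small $\theta>0$. Summing over the boxes by \eqref{eq:sum}, we obtain $f_*\mu\le C\Capa_Y^{1+\theta b/n}$. By Ko\l odziej's theorem \cite{Kol} (see also \cite[Theorem 2.1]{EGZ}), a probability measure dominated in this way has a continuous potential.
\end{proof}

\section{Sharpness: end of the proofs of Theorems \ref{thm:energy} and \ref{thm:log}}

We shall globalize local examples in the usual way. Let $u$ be psh near $\overline{B_2}$ with $|u|<C_0$. Let $\chi$ be a cut-off function supported in $B_2$ and equal to $1$ near $\{|z|^2\le3\}$. For small $\varepsilon>0$, depending only on $C_0$ and on the chart, the function
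\begin{equation}\label{eq:glue}
\varphi=\varepsilon\,\chi\max\big(u,\,C_0(|z|^2-2)\big)-\tfrac12
\end{equation}
is $\om_X$-psh, takes values in $[-1,0]$, and satisfies $\MA(\varphi)\ge\varepsilon^n(dd^cu)^n$ on $B_1$. It is continuous, or $\log^b$-continuous, if $u$ is.

Let $k,k'\ge1$. A \emph{slice of type $(k,k')$} is a locally closed submanifold $\Sigma$ of $X\times Y$, of dimension $n-k$ and contained in $G$, with two properties: $\pi_1|_\Sigma$ is an immersion, and $\pi_2(\Sigma)$ lies in a locally closed submanifold of $Y$ of codimension $k'$. We call the slice \emph{global} if $\pi_1(\Sigma)$ and $\pi_2(\Sigma)$ lie in closed analytic subsets of $X$ and $Y$ of codimensions $k$ and $k'$.

A component of dimension $n-k$ of a fiber of $\pi_2$ gives a global slice of type $(k,m)$. Here $k=m$ for a general fiber, and $k<m$ for some fiber if $f$ is not equidimensional. The other slices we need are the following.

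\begin{lemma}\label{lem:slice}
If $G_r\ne\emptyset$, there is a slice of type $(k_r,k')$ with $k'\ge k_r+r$. It can be chosen global if $f$ is holomorphic or $Y$ is projective.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $G_r$ with $\codim\pi_1(Z)=k_r$. As $G_r$ is a union of components of fibers of dimension at least $n-m+r$, we have $d(Z)\ge n-m+r$. Let $z$ be a general point of $Z$. The kernel $K$ of $d\pi_1$ on $T_zZ$ has dimension $l=\dim Z-n+k_r$, and $d\pi_2$ is injective on $K$. Choose $l$ germs of hypersurfaces $H_i$ at $\pi_2(z)$ whose equations have independent differentials on $d\pi_2(K)$. Near $z$, the set $\Sigma=Z\cap\pi_2^{-1}(\bigcap H_i)$ is smooth of dimension $n-k_r$, and $\pi_1|_\Sigma$ is an immersion. Near $\pi_2(z)$, the set $\pi_2(Z)\cap\bigcap H_i$ is smooth of dimension $n-k_r-d(Z)\le m-k_r-r$.

If $f$ is holomorphic then $l=0$, and if $Y$ is projective the $H_i$ can be taken to be hyperplane sections. In both cases the slice is global.
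\end{proof}

\begin{lemma}\label{lem:tubes}
Let $\Sigma$ be a slice of type $(k,k')$. There are a constant $a\ge1$, a chart $(z',z'')\in\C^{n-k}\times\C^k$ of $X$ containing $\overline{B_2}$, and for all large $L$ a holomorphic map $g_L(z')$ defined near $\{|z'|\le2\}$, with $|g_L|\le Ce^{-L}$, such that the set
$$E_L=\{|z'|\le1/2,\ |z''-g_L(z')|\le e^{-aL}\}$$
has the following property: $(x,f(x))$ is within $Ce^{-L}$ of $\Sigma$ for every $x\in E_L\setminus I_f$.
\end{lemma}

\begin{proof}
The map $M\to G$ is surjective. By Sard's theorem, some open subset of $\Sigma$ lifts to a submanifold $\Sigma'\subset M$. Choose local coordinates $(z',z'')$ on $X$ and $(z',\xi)$ on $M$ in which $\Sigma'=\{\xi=0\}$ and the map $M\to X$ reads $(z',g(z',\xi))$, with $g(z',0)=0$.

The Jacobian $\det\partial_\xi g$ is not identically zero. So there are a vector $\xi_0$, an integer $j\ge0$ and a small ball of values of $z'$ on which $|\det\partial_\xi g(z',\zeta\xi_0)|\ge c|\zeta|^j$ for small $\zeta$. Put $\zeta=e^{-L}$ and $g_L(z')=g(z',\zeta\xi_0)$. The inverse of $\partial_\xi g(z',\zeta\xi_0)$ has norm at most $C\zeta^{-j}$, and $g$ has bounded second derivatives. By the inverse function theorem, for large $L$ the image under $g(z',\cdot)$ of the ball of radius $\zeta^{j+1}$ about $\zeta\xi_0$ contains the ball of radius $\zeta^{2j+2}$ about $g_L(z')$. The points of the first ball are within $C\zeta$ of $\Sigma'$. It remains to recenter and rescale the chart, and to take $a=2j+3$.
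\end{proof}

In this chart, consider the psh function
$$u_L=\max\Big(\frac1{aL}\log|z''-g_L(z')|,\,-1\Big).$$
For large $L$ it satisfies $|u_L|\le1$ and is Lipschitz with constant $Ce^{aL}$. Moreover
\begin{equation}\label{eq:mass}
\int_{E_L}(dd^cu_L)^k\wedge(dd^c|z'|^2)^{n-k}=cL^{-k}.
\end{equation}
Applying \eqref{eq:glue} to $u_L+|z|^2$, we get $\Capa_X(E_L)\ge cL^{-k}$. If the slice is global, \eqref{eq:tube} improves this to
\begin{equation}\label{eq:lower}
F^X_s(E_L)\ge cs^k\Capa_X(E_L)\ge c(s/L)^k\qquad(1\le s\le L).
\end{equation}

\begin{proposition}\label{pro:counter}
Suppose that there is a global slice of type $(k,k')$ with $k\le k'$. Assume that
$$\frac1q+\frac1{k'}\le\frac1p+\frac1k,$$
and that $q<p$ if equality holds. Then $f_*\cM^p(X)\not\subset\cM^q(Y)$.
\end{proposition}

\begin{proof}
Define $\theta$ by $1/\theta=1/p+1/k$. Put $\sigma=1/q$ in the case of equality and $\sigma=2/p$ otherwise, so that $\sigma p>1$. For $j\ge j_0$, with $j_0$ large, set
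$$L_j=2^j,\qquad m_j=(j^\sigma L_j)^{-\theta},\qquad s_j=C_1L_jm_j^{1/k},\qquad t_j=c_1L_jm_j^{1/k'}.$$
Since $\theta<k\le k'$, the sequences $s_j$ and $t_j$ grow geometrically and lie in $[1,L_j]$. We have
\begin{equation}\label{eq:series}
\sum s_j^pm_j=C\sum j^{-\sigma p}<\infty,\qquad\sum t_j^qm_j=c\sum\big(L_jm_j^{1/q+1/k'}\big)^q=\infty.
\end{equation}
Indeed, the last series is harmonic in the case of equality, and its terms are unbounded otherwise.

If $C_1$ is large, \eqref{eq:lower} provides a measure $\mu_j\le F^X_{s_j}$ of mass $m_j$ carried by $E_{L_j}$. We may assume $\sum m_j<1$. Let $\mu$ be the probability measure obtained by adding a multiple of $\om_X^n$ to $\sum\mu_j$.

We claim that $\mu\in\cM^p(X)$. Take a negative $u\in\cE^p(X,\om_X)$, and put $E=\{u<-2t\}$ with $t\ge1$. If $s_j\le t$, then \eqref{eq:tube} gives
$$\mu_j(E)\le F^X_{s_j}(E\cap E_{L_j})\le C\Big(\frac{s_j}{\min(t,L_j)}\Big)^kF^X_t(E)\le C\big((s_j/t)^k+m_j\big)F^X_t(E).$$
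Summing over $j$ and using \eqref{eq:comp}, we find
$$\sum_j\mu_j(u<-2t)\le\sum_{s_j>t}m_j+C\MA(u)(u<-t).$$
By \eqref{eq:series}, this is integrable against $t^{p-1}dt$. So $u\in L^p(\mu)$, which proves the claim.

Now write $f_*\mu=\MA(\psi)$ with $\psi\le0$. Let $V\supset\pi_2(\Sigma)$ be a closed analytic set of codimension $k'$, and put $U_j=\{\lambda_V\ge L_j/2\}$. Lemma \ref{lem:tubes} gives $f_*\mu(U_j)\ge m_j$. If $c_1$ is small, \eqref{eq:tube} on $Y$ gives $F^Y_{t_j}(U_j)\le m_j/2$. By \eqref{eq:trunc}, $f_*\mu(\psi\le-t_j)\ge m_j/2$. As $t_j$ grows geometrically,
$$\int|\psi|^q\,d(f_*\mu)\ge c\sum t_j^qm_j=\infty.\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:energy}]
Apply Proposition \ref{pro:counter} to a slice of type $(k,m)$ contained in a fiber. With $k=m$, it shows that the inclusion fails for $q>p$. If $f$ is not equidimensional we can take $k<m$, and the inclusion fails for $q\ge p$.

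Suppose that $f$ is not equidimensional, that $f$ is holomorphic or $Y$ is projective, and that $1/q\le1/p+\delta(f)$. For an index $r$ realizing $\delta(f)$, Lemma \ref{lem:slice} gives a global slice with $1/k-1/k'\ge\delta(f)>0$. Proposition \ref{pro:counter} applies again.
\end{proof}

For Theorem \ref{thm:log}(ii), a local obstruction is enough.

\begin{lemma}\label{lem:int}
Let $v$ be a bounded psh function near $\overline{B_2}\subset\C^{m-k'}\times\C^{k'}$, with coordinates $(y',y'')$. Then $\big|\log|y''|\big|^{k'}$ is integrable on $B_1$ with respect to $(dd^cv)^m$.
\end{lemma}

\begin{proof}
Let $\om$ be the sum of the Fubini--Study forms on $\P^{m-k'}\times\P^{k'}$. By \eqref{eq:glue}, we may replace $(dd^cv)^m$ by $\om_v^m=(\om+dd^cv)^m$, where now $v$ is $\om$-psh and $-1\le v\le0$. For $0<\eta<1$, put
$$u=\frac12\log\frac{\eta+|y''|^2}{1+|y''|^2}\le0,\qquad T=\om+dd^cu.$$
Both are smooth, and $0\le T\le C(1+|y''|^{-2})\om$ uniformly in $\eta$. As in Lemma \ref{lem:ipp}(i), for $j\ge1$ and any product $S$ of $\om$ and $\om_v$ of the right degree,
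$$\int(-u)^j\,T^{k'-j}\wedge\om_v\wedge S\le\int(-u)^j\,T^{k'-j}\wedge\om\wedge S+j\int(-u)^{j-1}\,T^{k'-j+1}\wedge S.$$
Start from $\int(-u)^{k'}\om_v^m$ and iterate. The terms with $j=0$ are cohomological constants. The remaining terms are of the form $\int(-u)^jT^{k'-j}\wedge\om^{m-k'+j}$ with $j\ge1$. They are bounded independently of $\eta$, since $\big|\log|y''|\big|^j|y''|^{-2(k'-j)}$ is locally integrable on $\C^{k'}$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}(ii)]
Choose $r$ with $b=r/k_r$, and a slice of type $(k,k')$ with $k=k_r$ and $k'\ge k+r$. After shrinking it, we may assume that $\pi_2(\Sigma)\subset\{y''=0\}\cap B_{1/2}$ in a chart of $Y$ as in Lemma \ref{lem:int}. With $L_j=2^j$, put
$$u=|z|^2+\sum_{j\ge j_0}L_j^{-b}\,u_{L_j}.$$
Between two points at a small distance $d$, the $j$-th term varies by at most $L_j^{-b}\min(2,Cde^{aL_j})$. Splitting the sum at $aL_j=\frac12|\log d|$ shows that $u$ is $\log^b$-continuous.

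Let $\varphi$ be given by \eqref{eq:glue}, and put $\mu=\MA(\varphi)$. By \eqref{eq:mass}, $\mu(E_{L_j})\ge cL_j^{-k(1+b)}\ge cL_j^{-k'}$. So $f_*\mu$ gives mass at least $cL_j^{-k'}$ to $B_1\cap\{|y''|\le Ce^{-L_j}\}$ for every large $j$. Since $L_j$ is geometric, it follows that
$$\int_{B_1}\big|\log|y''|\big|^{k'}\,d(f_*\mu)\ge c\sum_jL_j^{k'}\cdot L_j^{-k'}=\infty.$$
By Lemma \ref{lem:int}, $f_*\mu$ has no bounded subsolution.
\end{proof}

\section{Bounded and continuous potentials: proof of Theorem \ref{thm:bounded}}

The case $m=1$ is contained in \cite[Theorem 2]{DF}. Suppose that $\pi_2\colon G\to Y$ is finite, and that $\mu=\MA(\varphi)$ with $\varphi$ bounded. Consider the current $T=(\pi_2)_*\pi_1^*(\om_X+dd^c\varphi)$. Its local potentials are obtained by summing local potentials of $\om_X+dd^c\varphi$ over the sheets of $\pi_2$, so they are bounded. Hence $T\le C\om_Y+dd^c\psi$ for some bounded quasi-psh function $\psi$. Outside a proper analytic subset of $Y$, the current $T$ is the sum of the images by the sheets, and so $T^m\ge f_*\mu$ there. As $f_*\mu$ does not charge analytic sets, it has a bounded subsolution.

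\medskip

Assume now that $m\ge2$ and that $\pi_2$ is not finite. If $f$ is not equidimensional, Theorem \ref{thm:log}(ii) gives the required measure. Otherwise $n>m$. Near a general point, choose charts containing $\overline{B_2}$ in which $f(y,x,x')=y$, where $(y,x,x')\in\C^m\times\C\times\C^{n-m-1}$. For $j\ge3$, put
$$u_j=\max\big(2^{-j}\log|y|,\ j^{-3/2}\log|x-1/j|,\ -1\big),\qquad u=|x'|^2+\sum_{j\ge3}\frac{u_j}{\log j}.$$
We have $|u_j|\le1$ everywhere, and $|u_j|\le Cj^{-3/2}\log j$ unless $|x-1/j|<1/(4j^2)$. These discs are pairwise disjoint. So the series converges uniformly, and $u$ is psh and continuous. Let $\mu=\MA(\varphi)$, with $\varphi$ given by \eqref{eq:glue}.

In the variables $(y,x)$, the measure $(dd^cu_j)^{m+1}$ has mass $2^{-jm}j^{-3/2}$. It is invariant under unitary transformations of $y$, and is carried by $\{|y|=e^{-2^j},\ |x-1/j|=e^{-j^{3/2}}\}$. Denote by $\sigma_j$ the invariant probability measure on the sphere $|y|=e^{-2^j}$. Expanding $(dd^cu)^n$, we get
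$$f_*\mu\ge\sum_{j\ge3}a_j\sigma_j,\qquad a_j=c\,2^{-jm}j^{-3/2}(\log j)^{-m-1}.$$

Suppose that $f_*\mu\le(dd^cv)^m$ near $\overline{B_1}$, for some bounded psh function $v\le0$. For $N\ge3$, define a convex function $\chi_N$ on $(-\infty,0]$ by
$$\chi_N(0)=0,\qquad\chi_N'(\tau)^m=\sum_{3\le j\le N,\ -2^j<\tau}a_j .$$
Then $v_N=\chi_N(\log|y|)$ is bounded and psh, vanishes on $\partial B_1$, and satisfies $(dd^cv_N)^m=\sum_{j\le N}a_j\sigma_j$. The comparison principle gives $v\le v_N$ on $B_1$. Since $\chi_N'\ge a_j^{1/m}$ on $(-2^j,-2^{j-1})$ for $3\le j\le N$, we obtain
$$v(0)\le v_N(0)\le-\sum_{j=3}^N2^{j-1}a_j^{1/m}=-c\sum_{j=3}^Nj^{-3/(2m)}(\log j)^{-1-1/m}.$$
As $m\ge2$, the right-hand side tends to $-\infty$ with $N$. This contradicts the boundedness of $v$.\qed

\end{document}
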